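# The strength of plurisubharmonic singularities along $J$-holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract:** A $J$-holomorphic curve locally carries a $J$-plurisubharmonic singularity comparable to $\log d$, where $d$ is the distance to the curve, if and only if the Nijenhuis operators $N(X,\cdot)$, for $X$ tangent to the curve, have purely imaginary spectrum. In dimension 4, the exponents $\alpha$ for which a singularity $-|\log d|^\alpha$ occurs along a given open curve are determined exactly, by a first Dirichlet eigenvalue.

A.M.S. Classification: 32Q60, 32Q65, 32U05

## INTRODUCTION

At a point of an almost complex manifold $(M,J)$, Chirka's function gives a $J$-plurisubharmonic logarithmic pole (see [I-R1], and [I-R2] for applications). Along an embedded $J$-holomorphic curve $\Gamma$, with distance function $d$, Rosay [Ro1] obtained the weaker singularity $-\log|\log d|$. Elkhadhra [E] extended this to submanifolds. Pliś [Pl] proved that singular curves in dimension 4 are pluripolar, without a rate.

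The work closest to ours is [Ro2]. There Rosay shows that the singularity $\log d$ occurs if the Nijenhuis tensor $N$ vanishes along $\Gamma$. His main result is an example in $\mathbf C^2$ in which no $J$-plurisubharmonic function $u\not\equiv-\infty$, of class $\mathcal C^2$ off its polar set, satisfies $u\le\log d$. We know of no later result that says which curves carry logarithmic poles, or what happens between $\log\log$ and $\log$. We answer both questions, the second one exactly in dimension 4. No regularity of $u$ is assumed.

*In every dimension, there is near a point of $\Gamma$ a $J$-plurisubharmonic function with $K\log d\le u\le\log d$, for some $K$, if and only if all the eigenvalues of $N(X,\cdot)$ are purely imaginary for all $X$ tangent to $\Gamma$ near that point.* See Propositions 1 and 3. Zero counts as purely imaginary.

*In dimension 4, $N$ defines a conformal, possibly degenerate, metric on $\Gamma$. Let $\Gamma$ be connected and non-compact, and let $\lambda_1$ be the bottom of the Dirichlet spectrum of this metric. Unless the metric vanishes identically, the singularity $-|\log d|^\alpha$, $0<\alpha\le1$, occurs along $\Gamma$ if and only if $\alpha\le 4\lambda_1(1-\alpha)^2$.* See Proposition 2.

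In dimension 4 only an upper bound on $u$ is needed. In higher dimensions the lower bound $K\log d\le u$ cannot simply be dropped: take the product of Rosay's example with $\mathbf C$, and the logarithm of the modulus of the new variable. We do not know whether it can be weakened to finiteness of $u$ off $\Gamma$.

The paper is organized as follows.

Part 0 explains informally where the two conditions come from.

Part I sets up coordinates and homogeneous models.

Part II constructs singularities in all dimensions.

Part III finds the exact exponent in dimension 4.

Part IV proves that the spectral condition is necessary. It does not depend on Part III.

Two lemmas of potential theory are left to an Appendix.

Manifolds and structures are of class $\mathcal C^\infty$, and curves are embedded. Our normalization is
$$N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y].$$

**Definition.** *An upper semi-continuous function with values in $[-\infty,+\infty)$ is $J$-plurisubharmonic if it is subharmonic, or identically $-\infty$, on each $J$-holomorphic disc.*

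On a connected manifold such a function is either identically $-\infty$, or locally integrable with non-negative Levi form in the sense of distributions (Pali [Pa]; for the converse see [H-L]). We use the converse only for smooth functions.

The term of the Levi form that causes the obstruction was found by Rosay [Ro2]. We also borrow several familiar devices:

- Lyapunov norms, in Part II;
- the correctors of periodic homogenization, and a weight at the critical exponent as in Patterson's construction, in Part III;
- the raising of weights, in the spirit of Bloom and Graham [B-G], and an analogue of the Mautner phenomenon, in Part IV.

## 0. Between $\log|\log|$ and $\log$

This part is motivation only. In Rosay's example the $J$-holomorphic graphs satisfy $w_{\bar z}=\bar w$. Put $w=e^{-t+i\theta}$. To leading order, the Levi matrix of a function $f(z,t)$ has diagonal entries $f_{z\bar z}$, $f_{tt}$ and off-diagonal entry $f_{t\bar z}-e^{-2i\theta}f_t$. So one needs roughly $f_{z\bar z}f_{tt}\ge f_t^2$.

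If $f_{z\bar z}$ is bounded, this allows no more than $-\log t$. But $f_{z\bar z}$ may be as large as $|f|$, and then $-G(z)t^\alpha$ has the right homogeneity. For $f$ of size $t$ one would need $f_{tt}\ge c/t$, which is not integrable. That is Rosay's obstruction.

In higher dimensions $e^{-2i\theta}$ is replaced by $\langle Bw,w\rangle/|w|^2$, where $B$ is an antilinear map given by $N$. This quantity depends on a Hermitian metric. If the spectrum of $B$ is imaginary, it can be made small by letting the metric degenerate slowly.

## I. Preliminary computations

**1. Coordinates.** Let $\dim M=2k+2$. Coordinates $(z,w)\in\mathbf C\times\mathbf C^k$ are *adapted* if $\Gamma=\{w=0\}$ and $J=J_{st}$ at the points of $\Gamma$. Write $\partial_0=\partial/\partial z$ and $\partial_j=\partial/\partial w_j$. Near $\Gamma$ the $(0,1)$ vector fields have a basis
$$\bar L_l=\bar\partial_l+\sum_{j=0}^kA_{jl}\,\partial_j\quad(0\le l\le k),\qquad A_{jl}(z,0)=0 .$$
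For $(1,0)$ fields $X,Y$ the Levi form is
$$\mathcal L_u(X,Y)=\bar YXu+[X,\bar Y]^{1,0}u=(d\partial_Ju)(\bar Y,X),\tag{E1}$$
and we write $\mathcal L_u(X)=\mathcal L_u(X,X)$.

Define an antilinear map $B_z$ of $\mathbf C^k$ by
$$(B_zw)_j=\sum_{l\ge1}\bar\partial_lA_{j0}(z,0)\,\bar w_l .$$
We have $N(\bar L_0,\bar L_l)=-4[\bar L_0,\bar L_l]^{1,0}$. So for $X=\partial/\partial\,\mathrm{Re}\,z$ the operator $N(X,\cdot)$, which vanishes on $T\Gamma$, induces $4B_z$ on the normal space. Since $e^{i\theta}B_z$ is conjugate to $B_z$, the spectral condition of the Introduction says that the $\mathbf R$-linear map $B_z$ has imaginary spectrum.

The *hyperbolic space* of an $\mathbf R$-linear map is the sum of its real generalized eigenspaces for the eigenvalues with non-zero real part. That of $B_z$ is denoted by $\mathcal H_z$.

**2. Models.** Let $m_1,\dots,m_k$ be positive integers and $m_0=0$. Give $w_j,\bar w_j$ the $m$-degree $m_j$, and $\partial_j,\bar\partial_j$ the $m$-degree $-m_j$. The maps $w_j\mapsto\lambda^{m_j}w_j$ are called *dilations* if $\lambda>0$ and *rotations* if $|\lambda|=1$.

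We call $m$ *admissible* if each monomial in the Taylor expansion of $A_{jl}$ in $(w,\bar w)$ has degree at least $m_j-m_l$. Equivalently, the pull-back of $J$ by the dilations has a limit $J^0$ as $\lambda\to0$. The coefficients $A^0_{jl}$ of this *model* consist of the monomials of degree exactly $m_j-m_l$. They vanish unless $m_j>m_l$. In particular $z$ is $J^0$-holomorphic.

With $m^*=m_1\cdots m_k$, put
$$\|w\|=\Big(\sum|w_j|^{2m^*/m_j}\Big)^{1/2m^*},\qquad t=-\log\|w\|,\qquad\Sigma=\{\|w\|=1\}.$$
The dilations identify $w\neq0$ with a pair $(t,\sigma)\in\mathbf R\times\Sigma$. If $R$ generates the rotations, then
$$E:=\sum m_jw_j\partial_j=-\tfrac12(\partial_t+iR).$$

In the variables $(z,t,\sigma)$ the model does not depend on $t$, and $J-J^0=O(e^{-t})$ with all derivatives, locally uniformly in $z$. **From now on $L_l$ and $\mathcal L$ refer to the model.** We pass between $J$ and $J^0$ by two remarks.

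(i) Let $u$ be smooth off $\Gamma$ and tend to $-\infty$ on $\Gamma$. Suppose that its derivatives of order $\le2$ are $O(t^C)$, and that $\mathcal L_u\ge ct^{-C}$ in a frame independent of $t$. Then $u$ is $J$-plurisubharmonic near $\Gamma$. To cross $\Gamma$, use $\max(u,-j)\downarrow u$.

(ii) Let $u\not\equiv-\infty$ be $J$-plurisubharmonic. For $z$ in a compact set, cover the region $T\le t\le T+1$ by balls of radius $e^{-CT}$. Lemma A1 shows that the mean of $|u|$ there is $O(T)$. Hence, against test functions supported in $T\le t\le2T$ whose derivatives have polynomial size in $T$, we have $\mathcal L_u\ge0$ up to an error $O(e^{-T/2})$.

The weights $m=(1,\dots,1)$ are always admissible. They give the *linear model*
$$\bar L_0=\bar\partial_0+(A_zw+B_zw)\cdot\partial,\qquad \bar L_l=\bar\partial_l\quad(l\ge1),$$
where $A_z$ is $\mathbf C$-linear. In this model $[E,\bar L_0]=-B_zw\cdot\partial$.

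## II. Construction of singularities

**Proposition 1.** *Let $x_0\in\Gamma$.*

*(1) For each $0<\alpha<1$ there is near $x_0$ a $J$-plurisubharmonic function, smooth off $\Gamma$, that is comparable to $-|\log d|^\alpha$.*

*(2) If $B_z$ has imaginary spectrum at all the points of $\Gamma$ near $x_0$, there is near $x_0$ a $J$-plurisubharmonic function $u$, smooth off $\Gamma$, with $u/\log d\to1$ as $d\to0$.*

**Proof.** Take $x_0=0$ and use the linear model. Write a $(1,0)$ vector as $X=pL_0+qE+Y$, with $Y$ tangent to the fibre and orthogonal to $w$. Put $y=|Y|/|w|$.

(1) Let $f=-Gt^\alpha$, where $G=\delta-|z|^2$ and $|z|<\delta<1/2$. The chain rule gives
$$\mathcal L_f(X)=f_{z\bar z}|p|^2+2\,\mathrm{Re}(f_{zt}\,p\,\overline{Xt})+f_{tt}|Xt|^2+f_t\,\mathcal L_t(X).$$
Here $Xt=-q/2+O(|p|)$ and $\mathcal L_t(X)=-y^2/2+O\big(|p|(|p|+|q|+y)\big)$. With $\xi=t^{\alpha/2}(|p|,\,|q|/t,\,y/\sqrt t)$ we get
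$$\mathcal L_f(X)\ge\xi_1^2+\frac{\alpha(1-\alpha)}4G\xi_2^2+\frac\alpha2G\xi_3^2-C\delta\,\xi_1\xi_2-Ct^{-1/2}|\xi|^2 .$$
The constant $C$ is independent of $\delta$, and $G\ge\delta/2$. So, for $\delta$ small and then $t$ large,
$$\mathcal L_f(X)\ge c\,(t^\alpha|p|^2+t^{\alpha-2}|q|^2+t^{\alpha-1}y^2).\tag{E2}$$
Remark (i) now gives (1).

(2) Triangularizing $B_z$ over $\mathbf C$ shows that $\|e^{\tau B_z}\|\le C(1+|\tau|)^{2k-1}$ for $\tau\in\mathbf R$, uniformly in $z$. By Duhamel's formula the $z$-derivatives also grow polynomially. For $0<\epsilon\le1$ set
$$h_\epsilon(z,w)=\int_{\mathbf R}e^{-\epsilon|\tau|}\,|e^{\tau B_z}w|^2\,d\tau .$$
Since $e^{\tau B_z}i=ie^{-\tau B_z}$, this quadratic form is Hermitian. It is at least $c|w|^2$.

The derivative of $h_\epsilon$ along the flow of $B_z$ is $2\,\mathrm{Re}(B_zw\cdot\partial h_\epsilon)$, and it is at most $\epsilon h_\epsilon$ in modulus. Replacing $w$ by $e^{i\theta}w$ multiplies $B_zw\cdot\partial h_\epsilon$ by $e^{-2i\theta}$. Therefore
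$$|B_zw\cdot\partial\log h_\epsilon|\le\epsilon/2 .$$
There is also an $\ell\ge1$ with the following two properties. The derivatives of order $\le2$ of $\log(h_\epsilon/|w|^2)$, as a function of $(z,[w],\epsilon)$, are $O(\epsilon^{-\ell})$. And $\mathcal L_{\log h_\epsilon}(Y)\ge c\,\epsilon^\ell y^2$.

Put $\eta=1/(6\ell)$, and let $\phi=\frac12\log h_\epsilon$ with $\epsilon=t^{-\eta}$. Each $t$-derivative of $\epsilon$ brings a factor $1/t$. So for large $t$,
$$\mathcal L_\phi(L_0)=O(t^{1/6}),\qquad\mathcal L_\phi(E)=O(t^{1/6-2}),\qquad\mathcal L_\phi(Y)\ge ct^{-1/6}y^2,$$
$$\mathcal L_\phi(Y,L_0)=O(t^{1/6}y),\qquad\mathcal L_\phi(E,Y)=\bar YE\phi=O(t^{-5/6}y),$$
$$\mathcal L_\phi(E,L_0)=\bar L_0E\phi-B_zw\cdot\partial\phi=O(t^{-\eta}).$$
Let $u=\phi+f$, with $f$ as in (1) and $\alpha=1-\eta/2$. By (E2), the diagonal terms of $\mathcal L_u(X)$ add up to at least $c(t^\alpha|p|^2+t^{\alpha-2}|q|^2+t^{-1/6}y^2)$. The three cross terms of $\mathcal L_\phi$ are negligible in comparison, because $\alpha>1/2$ and $\eta>1-\alpha$. So (i) applies. Finally, $u=\log d+O(|\log d|^\alpha)$. Q.E.D.

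**Remark.** On a nearly Kähler manifold the operators $N(X,\cdot)$ are skew-symmetric. So every $J$-holomorphic curve in the nearly Kähler sphere $S^6$ locally carries logarithmic poles, although $N$ vanishes nowhere.

## III. The exact exponent in dimension 4

Let $\dim M=4$. For $X$ tangent to $\Gamma$, the operator $N(X,\cdot)$ has two opposite real eigenvalues $\pm|X|_N$ on the normal line. This defines a conformal pseudo-metric on $\Gamma$, with area form $dA_N$. It vanishes exactly where the image of $N$ is tangent to $\Gamma$.

**Proposition 2.** *Let $\Gamma$ be connected and non-compact, and let $0<\alpha\le1$. The following are equivalent.*

*(a) On some connected neighborhood of $\Gamma$ there is a $J$-plurisubharmonic function $u\not\equiv-\infty$ such that $u\le-|\log d|^\alpha$ near some point of $\Gamma$.*

*(b) On some neighborhood of $\Gamma$ there is a $J$-plurisubharmonic function $u$, smooth off $\Gamma$, such that $u/|\log d|^\alpha$ has a negative continuous limit along $\Gamma$.*

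*(c) For all real $\varphi\in\mathcal C_c^\infty(\Gamma)$,*
$$\alpha\int_\Gamma\varphi^2\,dA_N\le4(1-\alpha)^2\int_\Gamma|\nabla\varphi|^2 .$$

Thus logarithmic poles exist exactly when the image of $N$ is everywhere tangent to $\Gamma$. Otherwise a whole power of the logarithm is lost.

Clearly (b) implies (a). We first prepare the other two implications.

An open Riemann surface has a holomorphic immersion $z$ into $\mathbf C$ [G-N], and its complex line bundles are trivial. So we have adapted coordinates $(z,w)$ along all of $\Gamma$, with $z$ locally injective. Replacing $w$ by $e^{-g(z)}w$, where $g_{\bar z}=A_z$, we may assume that the linear model is $\bar L_0=\bar\partial_0+b(z)\bar w\,\partial_1$. Then $dA_N$ is $16|b|^2$ times Lebesgue measure.

Put $w=e^{-t+i\theta}$, $F=-2E=\partial_t+i\partial_\theta$ and $\omega=be^{-2i\theta}$. From (E1),
$$\mathcal L_u(F)=u_{tt}+u_{\theta\theta},\qquad\mathcal L_u(F,L_0)=\Big(\bar\partial_0-\omega-\frac\omega2F\Big)Fu,\qquad\mathcal L_u(L_0)=u_{z\bar z}+\cdots\tag{E3}$$
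Each omitted term contains a derivative in $t$ or $\theta$, and has a coefficient independent of $t$.

For a function $f(z,t)$ and $p,q\in\mathbf C$, set
$$\mathcal Q_f(p,q)=t^2f_{tt}+2t\,\mathrm{Re}(pf_{t\bar z}-qbf_t)+(|p|^2+|q|^2)f_{z\bar z}.\tag{E4}$$
If $f=-G(z)t^\alpha$, this is $t^\alpha$ times
$$\alpha(1-\alpha)G-2\alpha\,\mathrm{Re}(pG_{\bar z}-qbG)-(|p|^2+|q|^2)G_{z\bar z}.\tag{E5}$$
Let $G>0$ and $\alpha<1$. Then (E5) is non-negative for all $p,q$ if and only if
$$-G_{z\bar z}\ge\frac\alpha{1-\alpha}\Big(\frac{|G_z|^2}G+|b|^2G\Big).$$
With $G=h^{1-\alpha}$ this becomes linear:
$$-h_{z\bar z}\ge\frac\alpha{(1-\alpha)^2}\,|b|^2h.\tag{E6}$$

**1. Proof that (c) implies (b).** If $b\equiv0$, the model is standard. By (i), $u=-t-\log t+|z|^2$ works for $\alpha=1$, and $-(-u)^\alpha$ works for $\alpha<1$.

Let $b\not\equiv0$. Then (c) forces $\alpha<1$. On a non-compact surface, if $\int|\nabla\varphi|^2\ge\int V\varphi^2$ for all test functions, the equation $-\Delta h=Vh$ has a positive solution ([F-S], Theorem 1). So there is an $h>0$ giving equality in (E6).

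This $h$ is superharmonic and not constant. Hence $\Gamma$ has a Green function, and therefore a smooth $h_0>0$ with $\Delta h_0<0$. Take $0<\delta<\min(\alpha,1/6)$ and $\alpha_1=\alpha-\delta$. For $\kappa<1$ close to $1$, the function $h_1=h^\kappa h_0^{1-\kappa}$ satisfies (E6) strictly, with $\alpha_1$ in place of $\alpha$. Put
$$f=-h^{1-\alpha}t^\alpha-h_1^{1-\alpha_1}t^{\alpha_1}.$$
Locally uniformly in $z$, both $f_{z\bar z}$ and $\min_{p,q}\mathcal Q_f$ are at least $ct^{\alpha-\delta}$.

We now add a term that depends on $\theta$:
$$u=f+\psi,\qquad\psi=\frac{\mathrm{Re}(\omega f_{tz}f_t)}{2f_{z\bar z}} .$$
The derivatives of $\psi$ of order $\le2$ are $O(t^{\alpha-2+3\delta})$, and $\psi_{tt}=O(t^{\alpha-4+3\delta})$. By (E3), the matrix of $\mathcal L_u$ in the frame $(L_0,tF)$ is, up to $O(t^{\alpha-1+3\delta})$, the Hermitian matrix
$$\begin{pmatrix}f_{z\bar z}&*\\ t(f_{t\bar z}-\omega f_t)&t^2(f_{tt}-4\psi)\end{pmatrix}.$$
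By the choice of $\psi$, its determinant does not depend on $\theta$. It equals
$$t^2\big(f_{z\bar z}f_{tt}-|f_{t\bar z}|^2-|b|^2f_t^2\big)=f_{z\bar z}\min_{p,q}\mathcal Q_f\ge ct^{2\alpha-2\delta}.$$
The trace is $O(t^{\alpha+\delta})$, so the least eigenvalue is at least $ct^{\alpha-3\delta}$. This dominates the error, since $6\delta<1$. By (i) we get (b).

**2. Proof that (a) implies (c).** Let $f(z,t)$ be the mean of $u$ over $\theta$. Fix a test function $\beta$ on $(1,2)$, and let $\langle\cdot\rangle$ denote integration against $\beta(t/T)\,\frac{dt}t\frac{d\theta}{2\pi}$ and Lebesgue measure in $z$.

For a smooth compactly supported $\psi(z,\theta)$, remark (ii) and integration by parts give
$$\langle\psi\,\partial_t^ju\rangle=O(T^{1-j}).$$
If $\psi$ has mean zero in $\theta$, this improves to $O(T^{-1-j})$. It is enough to check this for $j=0$, real $\psi$ and $\beta\ge0$. In that case write $\pm\psi=\phi_{\theta\theta}$ with $\phi\ge0$ compactly supported, and use $\langle\phi(u_{tt}+u_{\theta\theta})\rangle\ge-O(e^{-T/2})$.

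Now apply (ii) to the fields $tF+\overline{(p+qe^{2i\theta})}\,L_0$ and $L_0$, and expand by (E3). By the two estimates above, all terms are $O(1)$ except those that appear in (E4). So for test functions $\varphi(z)\ge0$ and $\beta\ge0$,
$$\langle\varphi\,\mathcal Q_f(p,q)\rangle\ge-C,\qquad\langle\varphi f_{z\bar z}\rangle\ge-C.\tag{E7}$$
The constant is uniform in $T$, and in $\beta$ when $\beta$ has bounded derivatives.

Let $D_0\subset\Gamma$ be a closed disc near which $u\le-|\log d|^\alpha$. Let $\gamma$ be the infimum of the $s$ for which
$$\int_{D_0}\int^\infty|f|\,t^{-s}\,\frac{dt}t<\infty .$$
Then $\alpha\le\gamma\le1$. For small $\eta>0$ and large $t_1$ put
$$\rho(t)=\frac{t^{\eta-\gamma}}{1+(t/t_1)^{2\eta}},\qquad\mathcal M=\int_{D_0}\int^\infty|f|\rho\,\frac{dt}t .$$
The number $\mathcal M$ is finite, and tends to infinity with $t_1$. We let $\eta\to0$, and choose $t_1$ so that $\mathcal M\to\infty$.

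Cut $\rho$ into pieces supported in the intervals $(T,2T)$, $T=2^{j/2}$, and sum (E7) over large $j$. The errors have a bounded sum, because $\rho\le t^{-\alpha/2}$. Also $f$ is locally bounded above. So the second inequality in (E7), with $\varphi$ from Lemma A2, shows that the functions $\mathcal M^{-1}\int^\infty|f|\rho\,dt/t$ are bounded in $L^1_{loc}(\Gamma)$. (The lower limit of integration depends on the compact set, and plays no role in the limit.) Hence a subsequence of the functions
$$-\frac1{\mathcal M}\int^\infty f\rho\,\frac{dt}t$$
converges to a non-zero positive measure $G$ on $\Gamma$.

For $j=1,2$ we have $(t\partial_t)^j\rho=\big((-\gamma)^j+O(\eta)\big)\rho$. After integration by parts, $t\partial_t$ therefore acts in the limit as multiplication by $\gamma$. The first inequality in (E7) then says that (E5), with $\gamma$ in place of $\alpha$, is a non-negative distribution for all $p,q$. Letting $p\to\infty$, we see that $G$ is superharmonic. So $G$ is a positive function.

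On a relatively compact subdomain, let $G^\epsilon$ and $(bG)^\epsilon$ be mollifications in the coordinate $z$. Then $G^\epsilon$ satisfies the same inequality with $b^\epsilon=(bG)^\epsilon/G^\epsilon$ in place of $b$, and $b^\epsilon\to b$ uniformly.

If $\gamma=1$, the constant term of (E5) vanishes, so the linear terms vanish too. Then $b\equiv0$ and (c) holds. If $\gamma<1$, the function $h=(G^\epsilon)^{1/(1-\gamma)}$ satisfies (E6) with $\gamma$ and $b^\epsilon$. Hence
$$\int|\nabla\varphi|^2\ge\int\varphi^2\,\frac{-\Delta h}h\ge\frac{4\gamma}{(1-\gamma)^2}\int|b^\epsilon|^2\varphi^2 .$$
Let $\epsilon\to0$ and use $\gamma\ge\alpha$. This gives (c). Q.E.D.

**3. Rosay's example.** There $b\equiv1$. Along the disc $|z|<r$, the exponent $\alpha$ occurs if and only if
$$2r\sqrt\alpha\le j_0(1-\alpha),$$
where $j_0=2.404\ldots$ is the first zero of the Bessel function of order $0$. Along the whole line $\mathbf C\times\{0\}$, no positive exponent occurs.

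## IV. The obstruction in all dimensions

**Proposition 3.** *Let $u\not\equiv-\infty$ be $J$-plurisubharmonic on a connected open set, with $u\le\log d$. Then, at every point of $\Gamma$ in that set, $B_z$ has at least one imaginary eigenvalue. If also $u\ge K\log d$ for some $K$, then all the eigenvalues of $B_z$ are imaginary.*

The linear model is not enough here, because the tangent functions of $u$ need not depend on the hyperbolic variables. (The tangent of $\log(|w_1|^2+|w_2|)$ does not depend on $w_1$.) We shall show that this defect always allows some weights to be raised, and that the lower bound on $u$ limits the process.

Assume that $\mathcal H_z\ne0$ for all $z$ in a disc $D$. Otherwise there is nothing to prove, since this is an open condition. We shrink $D$ freely. When the lower bound holds, put $\Lambda=4K+2$.

### 1. Two systems of weights

For admissible $m$, write the model as
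$$\bar L_0=\bar\partial_0+a+b,\qquad\bar L_l=\bar\partial_l+c_l\quad(l\ge1).$$
Here $a,b,c_l$ are combinations of $\partial_1,\dots,\partial_k$ whose coefficients are polynomials in $(w,\bar w)$. Those of $a$ are holomorphic in $w$, and every monomial of $b$ contains a conjugate variable. Thus $[E,a]=0$, while $\mathrm{ad}\,E$ multiplies each monomial of $b$ or $c_l$ by a negative number.

Non-negative integers $n_1,\dots,n_k$ define a second degree, and maps $\Delta_\epsilon:w_j\mapsto\epsilon^{n_j}w_j$. A *system* consists of adapted coordinates over $D$ and weights $(m,n)$ such that:

- **(S1)** $m$ is admissible and $\sum m_l\bar w_lc_l=0$. This means that $E$ is of type $(1,0)$ for $J^0$.
- **(S2)** The monomials of $a,b,c_l$ have $n$-degree at least $-1,\,0,\,-n_l$ respectively.
- **(S3)** For all $z$, the space $\mathcal H_z$ lies in the coordinate subspace $\mathbf C^I$, where $I=\{j:(m_j,n_j)=(1,0)\}$.

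The weights $m=(1,\dots,1)$, $n=0$ give a system.

Let $\hat a,\hat b,\hat c_l$ be the parts of $n$-degree exactly $-1,\,0,\,-n_l$. The map $B_z$ is block triangular for the lexicographic order of the pairs $(m_j,n_j)$. Its block diagonal part is the linear part of $\hat b$. By (S3), the hyperbolic space of that linear part is again $\mathcal H_z$.

An *invariant graph* at $z$ is a set
$$W=\{w_j=g_j(w),\ j\in S\}\subset\mathbf C^k,\qquad S\neq\emptyset,$$
with the following properties:

- each $g_j$ is a holomorphic polynomial in the variables with index outside $S$, homogeneous of $m$-degree $m_j$ and of $n$-degree $n_j$;
- the fields $\hat a,\hat b,\hat c_l$, taken at $z$, are tangent to $W$;
- $\mathcal H_z\subset T_0W$.

**Lemma 1.** *For every system and every $z_0\in D$ there is an invariant graph at $z_0$. If $u\ge K\log d$, it can be chosen so that $m_j\le\Lambda^k$ for some $j\in S$.*

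### 2. Proof of Proposition 3, assuming Lemma 1

The first assertion follows from $\mathcal H_z\subset T_0W\ne\mathbf C^k$. We now assume the lower bound and derive a contradiction.

*Raising $n$.* The conditions in Lemma 1 are semialgebraic in the coefficients of $\hat a,\hat b,\hat c_l$ and $g$. (The condition on $\mathcal H_z$ says that the map induced on $\mathbf C^k/T_0W$ has imaginary spectrum.) By semialgebraic choice and stratification [B-C-R], the data $(\hat a,\hat b,\hat c_l)$ that admit such a graph form a finite union of submanifolds, on each of which $S$ can be fixed and $g$ chosen smoothly. The preimages of these submanifolds are locally closed and cover $D$. So one of them contains a disc, and we may assume that $g$ is smooth in $z$.

Replace $w_j$ by $w_j-g_j$ for $j\in S$. This change commutes with dilations, rotations and $\Delta_\epsilon$, so (S1) persists. The new basis of $(0,1)$ fields is $\bar L_l+\sum_{i\in S}\overline{\partial_lg_i}\,\bar L_i$. Hence $a,b,c_l$ become
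$$a-\sum_{i\in S}(\bar\partial_0g_i)\partial_i,\qquad b+\sum_{i\in S}\overline{\partial_0g_i}\,c_i,\qquad c_l+\sum_{i\in S}\overline{\partial_lg_i}\,c_i .$$
So (S2) persists. The correction to $a$ has $n$-degree $0$ and does not affect $\hat a$. Thus the new $\hat a,\hat b,\hat c_l$ are tangent to $W$, which is now $\{w_j=0,\ j\in S\}$.

Now add $1$ to $n_j$ for each $j\in S$. The $n$-degree of a monomial field drops by at most $1$, and it does not drop if the field is tangent to $W$. So (S2) still holds. So does (S3), because $\mathcal H_z\subset\mathbf C^I\cap T_0W=\mathbf C^{I\setminus S}$. We have a new system with the same $m$.

*Raising $m$.* Repeat this step indefinitely, and let $S^*$ be the set of indices raised infinitely often. By Lemma 1, $S^*$ contains an index with $m_j\le\Lambda^k$. Stop at a finite stage at which
$$n_j>1+m_j\max_{i\notin S^*}n_i\qquad\text{for all }j\in S^* .$$
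Let $j\in S^*$ and $l\notin S^*$, with $l=0$ allowed. A monomial of $A^0_{jl}$ has at most $m_j-m_l$ factors. By (S2), one of them must have its index in $S^*$. It follows that $m$ remains admissible when we add $1$ to $m_j$ for all $j\in S^*$. We do so, and reset $n=0$. Then (S2) is trivial, and (S3) holds since $S^*\cap I=\emptyset$.

It remains to restore the identities $r_j:=\sum_lm_l\bar w_lA^0_{jl}=0$ of (S1). Suppose that they hold for $m_j<\mu$. For $m_j=\mu$, the polynomial $r_j$ involves only variables of lower weight, and each of its monomials contains a conjugate variable. So $\bar EP_j=-r_j$ has a solution $P_j$ with the same monomials. Replace $w_j$ by $w_j+P_j$. This change commutes with dilations and is tangent to the identity along $\Gamma$.

The old field $\sum m_l\bar w_l\bar L_l$ kills the new coordinates of weight $\le\mu$. The corresponding new field differs from it by a combination of the $\bar L_l$ with $m_l\ge\mu$, and these kill the same coordinates. So now $r_j=0$ for $m_j\le\mu$. Induction on $\mu$ gives (S1).

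From any system we have thus obtained another one, in which no $m_j$ has decreased and some $m_j\le\Lambda^k$ has increased. This cannot go on forever. Q.E.D.

### 3. A tangent function

Fix a system and $z_0\in D$, and take $\hat a,\hat b,\hat c_l$ at $z_0$. Let $H_v$ denote the standard complex Hessian. Let $\mathcal V$ be the class of plurisubharmonic functions $v\not\equiv-\infty$ on the standard $\mathbf C^k$ that satisfy, as distributions off $0$:

- **(V1)** $Ev$ is a positive constant.
- **(V2)** $\hat bv=\hat c_lv=0$.
- **(V3)** If $Y=\sum y_j\partial_j$ is smooth and $H_v(Y,Y)=0$, then $Y\hat av=\bar Y\hat av=0$.

When the lower bound holds we also need a gap in the weights. Some $m_j$ equals $1$, so there is a $\mu\in\{1,\Lambda,\dots,\Lambda^{k-1}\}$ such that no $m_j$ lies in $(\mu,\Lambda\mu]$. Put $I'=\{j\ge1:m_j\le\mu\}$.

**Lemma 2.** *The class $\mathcal V$ is not empty. If $u\ge K\log d$, some $v\in\mathcal V$ is identically $-\infty$ on $\{w_j=0,\ j\in I'\}$.*

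**Proof.** *(1) Rescaling.* Let $\Pi_s$ multiply $w_j$ by $e^{-sm_j}$ for $j\in I'$, and fix the other variables. On the region $T\le t\le2T$ consider
$$U=u\circ\Delta_\epsilon\circ\Pi_s,\qquad T^{-2/3}\le\epsilon\le1,\quad0\le s\le4KT .$$
Without the lower bound we use only $s=0$.

Pull back the model by the same map. We keep the notation, except that we now write $\bar L_0=\bar\partial_0+\epsilon^{-1}a+b$. By (S2) and homogeneity, $a,b,c_l$ are then polynomial in $\epsilon$ and $e^{-s}$. For $\epsilon=s=0$ and $z=z_0$ they equal $\hat a,\hat b,\hat c_l$.

The pull-backs of $J$ and $J^0$ differ by $O(T^Ce^{-T})$. To see this, take a monomial of $A_{jl}$ whose degree exceeds $m_j-m_l$ by $r\ge1$. The dilation multiplies it by $e^{-rt}$, and $\Delta_\epsilon$ by at most $T^C$. The map $\Pi_s$ can enlarge it only if $j\in I'$ and either the monomial or the index $l$ involves a weight greater than $\Lambda\mu$. In that case $r\ge(4K+1)\mu$, while the enlargement is at most $e^{4KT\mu}$. Taylor remainders of high order obey the same bound.

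Let $d\sigma$ be a smooth positive probability measure on $\Sigma$, invariant under the separate rotations of the coordinates. Take non-negative test functions $\chi$ on $D$ and $\beta$ on $(1,2)$, both of integral $1$. Let $\langle\cdot\rangle$ denote integration against $\chi(z)\beta(t/T)\,T^{-1}dt\,d\sigma$ and Lebesgue measure in $z$.

The symbols $O$ and $o$ refer to $T\to\infty$. They are uniform in $\epsilon$ and $s$, but may depend on $\chi$. Constants written $C$ do not depend on $\chi$. Estimates of type $O$ extend by linearity to test functions $\chi,\beta$ of any sign.

As in (ii), $\langle|U|\rangle\le CT$ for large $T$, and
$$\langle\phi\,\mathcal L_U(X)\rangle\ge-O(e^{-T/2}).\tag{E8}$$
This holds for functions $\phi\ge0$ and $(1,0)$ fields $X$ that are independent of $t$ and of at most polynomial size in $T$.

*(2) Three estimates.* A *vertical operator* is a differential operator $P$ in $(t,\sigma)$, of order $\le2$ and without constant term, whose coefficients are smooth functions of $(z,\sigma,\epsilon,e^{-s})$. We claim that
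$$|\langle PU\rangle|\le C\|P\|+O(e^{-T/2}),\qquad|\langle\psi U\rangle|\le C\|\psi\|+O(e^{-T/2})\ \text{ if }\int\psi\,d\sigma=0.\tag{E9}$$
The norms are $\mathcal C^r(\Sigma)$ norms for a fixed large $r$, maximized over $z\in\mathrm{supp}\,\chi$.

Terms that contain $\partial_t$ are bounded by integration by parts. So the first estimate follows from the second. For the second, the sum $\sum_{l\ge1}\mathcal L_U(\|w\|^{m_l}L_l)$ defines a real elliptic vertical operator. Let $P_0$ be its part without $\partial_t$. By the maximum principle, the kernel of $P_0$ on $\Sigma$ consists of the constants. So the range of the transpose $P_0^*$ consists of the functions of mean zero, and the kernel of $P_0^*$ is spanned by a positive function. For real $\psi$ we can therefore solve $P_0^*\phi=\pm\psi$ with $\phi\ge0$, smoothly in the parameters and with $\|\phi\|_{\mathcal C^2}\le C\|\psi\|$. Then (E8) gives (E9).

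Next, $4\mathcal L_U(E)=(\partial_t^2+R^2)U$. Solving $R^2\phi=\pm\psi$ with $\phi\ge0$, we get
$$\langle\psi U\rangle=O(1/T)\quad\text{if }\psi\text{ has mean zero on every orbit of }R.\tag{E10}$$

Finally, let $f(t)$ be the integral of $\chi u$ over $(z,\sigma)$, convolved in $t$ with a fixed bump function. Then $f=O(t)$ and $f''\ge-O(e^{-t/2})$. So $f'$ has a limit $-\nu_\chi$. Since $u\le\log d$, we have $1\le\nu_\chi\le C$.

Take $s=0$. The derivative $\epsilon\partial_\epsilon U$ is a vertical operator applied to $U$. By (E9), for every $\beta$,
$$\langle U\rangle=\langle u\rangle+O(\log T)=-\nu_\chi\langle t\rangle+o(T).$$
Applying this with $\beta'$ and $\beta''$ gives
$$\langle\partial_tU\rangle=-\nu_\chi+o(1),\qquad4\langle\mathcal L_U(E)\rangle=\langle\partial_t^2U\rangle=o(1/T).\tag{E11}$$

*(3) The limit.* Keep $s=0$. By (E11) we can choose $\epsilon=\epsilon(T)\ge T^{-2/3}$ so that
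$$\epsilon^2T\to0,\qquad\epsilon^{-2}\langle\mathcal L_U(E)\rangle\to0 .$$
Take a sequence of functions $\chi$ whose supports shrink to $z_0$. Let $T\to\infty$ so fast that the errors which tend to $0$ for fixed $\chi$ also tend to $0$ along the sequence.

By (E9), we can pass to a subsequence along which $\nu_\chi\to\nu\ge1$ and $\langle\psi U\rangle\to\int\psi v_0\,d\sigma$ for all $\psi(\sigma)$ of mean zero. Here $v_0$ is a real distribution on $\Sigma$. Put $v=-\nu t+v_0$. Then for every vertical operator $P$,
$$\langle PU\rangle\to\int\hat Pv\,d\sigma,\tag{E12}$$
where $\hat P$ is $P$ at $z=z_0$, $\epsilon=0$. Indeed, (E9) allows us to replace $P$ by $\hat P$. Integration by parts on $\Sigma$ leaves terms $\psi_j\partial_t^jU$, where $\psi_0$ has mean zero. For $j\ge1$, the part of $\psi_j$ with mean zero contributes $O(1/T)$, and the constant part is handled by (E11).

By (E10), $Rv=0$. So $Ev=\nu/2$, which is (V1).

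Let $X=p\,\epsilon L_0+Y$, with $Y$ tangent to the fibres. Then
$$\mathcal L_U(X)=\epsilon^2|p|^2U_{z\bar z}+\epsilon\,\mathrm{Re}\,\partial_0(P_1U)+P_2U,$$
with $P_1,P_2$ vertical. The averages of the first two terms are $O(\epsilon^2T)$ and $O(\epsilon)$. So (E8) and (E12) show that $v$ has non-negative Levi form off $w=0$ for the structure $\hat J$ on $\mathbf C_\zeta\times\mathbf C^k$ whose $(0,1)$ fields are
$$\partial_{\bar\zeta}+\hat a,\qquad\bar\partial_l+\hat c_l .$$

*(4) The fields $\hat c_l$ and $\hat a$.* In this step $L_l$ and $\mathcal L$ refer to $\hat J$. Let $\Theta$ be the restriction of $\partial_{\hat J}v$ to a fibre.

We have $\mathcal L_v(E)=0$, so positivity gives $\mathcal L_v(E,L_l)=0$. By (E1) this means that $\Theta([E,\bar L_l])=0$ for $l\ge1$. So the Lie derivative of $\Theta$ along $E$ has type $(1,0)$. Since $\Theta$ is invariant under dilations, the same is true of its Lie derivative along $R$. The latter has real part $\frac12dRv=0$. Hence both Lie derivatives vanish.

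It follows that $\Theta$ kills $(\mathrm{ad}\,E)^i\bar L_l$ for all $i\ge0$. Now $\mathrm{ad}\,E$ kills $\bar\partial_l$ and has negative eigenvalues on the monomials of $\hat c_l$. So $\Theta$ kills $\bar\partial_l$ and $\hat c_l$ separately. Thus $\Theta$ is the standard $\partial v$, and $\hat c_lv=0$.

On $\mathbf C\times\mathbf C^k$ we therefore have
$$\partial_{\hat J}v=\partial v-(\hat av)\,d\bar\zeta+\overline{\hat av}\,d\zeta .$$
For $Y=\sum y_l\partial_l$, put $Y'=\sum\bar y_l\hat c_l$. Then $Y+\overline{Y'}$ has type $(1,0)$ for $\hat J$. Since $\hat a$ is holomorphic, (E1) gives
$$\mathcal L_v(Y+\overline{Y'})=H_v(Y,Y)-H_v(Y',Y'),\qquad\mathcal L_v(Y+\overline{Y'},L_0)=Y\hat av .$$
The map $Y\mapsto Y'$ is nilpotent, so iterating the first identity gives $H_v\ge0$. Hence $v$ is plurisubharmonic off $0$. By (V1) it extends across $0$, with $v(0)=-\infty$. Property (V3) follows from the Cauchy–Schwarz inequality, the second identity, and $\bar Y\hat av=H_v(\hat a,Y)$.

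*(5) The field $\hat b$.* Let $\psi(\sigma)$ have mean zero on the orbits of $R$. Apply (E8) to $X=\lambda\epsilon^{-1}E+\bar\psi\,\epsilon L_0$, with $\lambda\in\mathbf C$ fixed. The term in $|\lambda|^2$ tends to $0$, and the term without $\lambda$ is bounded, by (3). Since $\lambda$ is arbitrary,
$$\langle\psi\,\mathcal L_U(E,L_0)\rangle\to0 .$$
On the other hand,
$$\mathcal L_U(E,L_0)=\bar\partial_0EU+\epsilon^{-1}aEU+bEU+[E,b]^{1,0}U .$$
The fields $\bar\partial_0$, $a$, $E$ commute with $R$. By (E10), the first two terms contribute $O(1/(\epsilon T))$, which tends to $0$. By (E12) and (4), the other two contribute $\int\psi\,[E,\hat b]v\,d\sigma$ in the limit.

So $[E,\hat b]v=-\frac i2R(\hat bv)$ is invariant under rotations. It also has mean zero on their orbits, so it vanishes. Therefore $\big((\mathrm{ad}\,E)^i\hat b\big)v=0$ for all $i\ge1$. Since $\mathrm{ad}\,E$ has negative eigenvalues on the monomials of $\hat b$, we get $\hat bv=0$. Thus $v\in\mathcal V$.

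*(6) Use of the lower bound.* Now let $s$ vary, and put $g(s)=\langle U\rangle$. Let $E'=\sum_{j\in I'}m_jw_j\partial_j$. By the invariance of $d\sigma$, we have $g''=4\langle\bar E'E'U\rangle$.

The $(1,0)$ field $\sum_{l\in I'}m_lw_lL_l$ differs from $E'$ by $e^{-s}$ times a vertical field. Indeed, the components of the difference with index in $I'$ vanish by (S1), and the other components are divisible by $e^{-s}$. So (E8) and (E9) give
$$|g'|\le C,\qquad g''\ge-Ce^{-s}-O(e^{-T/2}).$$
Since $u\ge K\log|w_i|-C$ for $i\in I$, we have $g(0)\ge-2KT-C$. Since $u\le\log d$, we have $g(4KT)\le-4KT+C$. Consequently, for each fixed $s$,
$$g'(s)\le-\tfrac12+Ce^{-s}+o(1).$$

For fixed $s$, the map $\Pi_s$ has the form $(t,\sigma)\mapsto(t+\tau(\sigma),\sigma'(\sigma))$. Make this change of variables in $g'(s)$. The cutoff becomes $\beta(t/T)-T^{-1}\tau\beta'(t/T)+O(T^{-2})$. The two corrections contribute $O(1/T)$, by (E9) and the bound on $\langle|U|\rangle$. So (E12) gives
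$$g'(s)\to\frac d{ds}\int_\Sigma v\circ\Pi_s\,d\sigma .$$
Hence $\int v\circ\Pi_s\,d\sigma\to-\infty$ as $s\to\infty$.

Let $\Pi_\infty$ be the projection onto $\{w_j=0,\ j\in I'\}$. The sub-mean value inequality gives $\int v\circ\Pi_\infty\,d\sigma=-\infty$. By homogeneity, the plurisubharmonic function $v\circ\Pi_\infty$ is not locally integrable. So it is identically $-\infty$. Q.E.D.

### 4. Proof of Lemma 1

Let $\mathfrak n$ be the space of real polynomial vector fields on $\mathbf C^k$ that kill every $v\in\mathcal V$ and whose monomials all have negative $m$-degree. This is a finite-dimensional Lie algebra. Its flows preserve each $v$ pointwise, because a plurisubharmonic function is everywhere equal to its essential upper limit.

Let $W$ be the germ at $0$ of the orbit of $0$, so that $T_0W=\mathfrak n(0)$. Each $v\in\mathcal V$ is $-\infty$ on $W$. Since $\mathcal V$ is not empty, $W$ has positive codimension.

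*Tangency.* A real analytic field $Z$ with $Z(0)=0$ and $[Z,\mathfrak n]\subset\mathfrak n$ is tangent to $W$, because the orbit of $\mathfrak n+\mathbf RZ$ has the same dimension as $W$. By (V1) and (V2), this applies to the real and imaginary parts of $E$ and $\hat b$. It applies to the generator of $\Delta_\epsilon$, since $\Delta_\epsilon$ preserves $\mathcal V$. The real and imaginary parts of $\hat c_l$ belong to $\mathfrak n$.

For $\hat a$, let $Y+\bar Y\in\mathfrak n$, where $Y=\sum y_j\partial_j$. The operator $\mathrm{ad}(E-\bar E)$ preserves $\mathfrak n\otimes\mathbf C$. It has negative eigenvalues on the monomials of $Y$ and positive ones on those of $\bar Y$. So $Y\in\mathfrak n\otimes\mathbf C$. In other words, $\mathfrak n\otimes\mathbf C$ is stable under the standard $(1,0)$ projection. Hence
$$H_v(Y,Y)=\bar YYv+[Y,\bar Y]^{1,0}v=0 .$$
By (V3), $[\hat a,Y+\bar Y]$ kills every $v\in\mathcal V$. So $\hat a$ normalizes $\mathfrak n\otimes\mathbf C$ and is tangent to $W$.

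The space $T_0W$ is invariant under dilations and rotations, so it is a complex subspace. Thus $W$ is a real analytic graph $\{w_j=g_j,\ j\in S\}$ over a coordinate subspace. Tangency gives $Eg_j=m_jg_j$ and $\bar Eg_j=0$, as well as homogeneity of $n$-degree $n_j$. So the $g_j$ are holomorphic polynomials of the required degrees.

*The hyperbolic directions.* Let $Z=\hat b+\overline{\hat b}$, with linear part $Z_1$. Split $\mathbf C^k=H^-\oplus H^+\oplus H^0$ into real subspaces, according to the sign of the real part of the eigenvalues of $Z_1$. Since $Z_1$ is antilinear, $H^+=iH^-$. So $\mathcal H_{z_0}$ is the complexification of $H^-$.

Let $Z_h$ be the linear field that acts on each generalized eigenspace of $Z_1$ by the real part of the eigenvalue. On the finite-dimensional space of fields of $m$-degree $0$, the operator $\mathrm{ad}\,Z_h$ is diagonalizable, and $\mathrm{ad}\,Z_1$ is invertible on its range. The Poincaré–Dulac procedure therefore ends after finitely many steps. It gives a real polynomial diffeomorphism $\Phi$, commuting with dilations and tangent to the identity, such that $\Phi^*Z$ commutes with $Z_h$.

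The field $Z'=\Phi^*Z-Z_h$ is block triangular for the weights $m$, and its diagonal blocks are linear with imaginary spectrum. So on bounded sets its flow grows polynomially in time.

Fix $v\in\mathcal V$ and $x\in H^0$. For $y\in H^-$, invariance under the flow of $Z$ gives
$$v(\Phi(y+x))=v\big(\Phi(e^{\tau Z'}(e^{\tau Z_h}y+x))\big).$$
Take $\tau=C\log|y|$, so that $e^{\tau Z_h}y$ is bounded. Since $v\le C\log(2+|w|)$, we get
$$v(\Phi(y+x))\le C_x\log\log|y|\qquad\text{for large }y\in H^- .$$
Extend $y\mapsto\Phi(y+x)$ to a holomorphic polynomial map $y\mapsto\Psi(y+x)$ on $\mathcal H_{z_0}$. Then $y\mapsto v(\Psi(y+x))$ is plurisubharmonic, of at most logarithmic growth.

By the Bernstein–Walsh inequality ([K], Chapter 5), the supremum of such a function on a complex ball centered at $0$ exceeds its supremum on the real ball of the same radius by at most a constant. So its growth is $o(\log|y|)$. By Liouville's theorem it is constant, possibly $-\infty$.

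The map $\Psi$ does not depend on $v$. It commutes with dilations and is tangent to the identity, so it is a polynomial diffeomorphism. It therefore carries the constant fields in the directions of $\mathcal H_{z_0}$ into $\mathfrak n$. Hence $\mathcal H_{z_0}\subset T_0W$, and $W$ is an invariant graph.

*The weights.* Assume that $u\ge K\log d$, and take $v$ from the second part of Lemma 2. If $S\cap I'=\emptyset$, then $\mathfrak n(0)$ is transversal to $\{w_j=0,\ j\in I'\}$. The flows of $\mathfrak n$ then carry this subspace onto a neighborhood of $0$, on which $v=-\infty$. That is impossible. So $S$ contains an index with $m_j\le\mu\le\Lambda^k$. Q.E.D.

## Appendix. Two lemmas in potential theory

**Lemma A1.** *Let $u\not\equiv-\infty$ be $J$-plurisubharmonic on a connected coordinate domain. For $x$ in a compact set and $r$ small, the mean of $|u|$ over the ball $B(x,r)$ is at most $C|\log r|$.*

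**Lemma A2.** *Let $D_0$ be a closed disc and $F$ a compact set in a connected open Riemann surface. There is a test function $\varphi\ge0$ such that $\Delta\varphi\ge0$ off $D_0$ and $\Delta\varphi\ge1$ on $F\setminus D_0$.*

**Proof of Lemma A1.** The statement is local, so we may assume $u\le0$. For $e$ in a small sphere there are $J$-holomorphic discs $\gamma_{x,e}$, depending smoothly on $(x,e)$, with center $x$ and derivative $e$ along the real axis at $0$ ([Pa], Section 2). We have
$$\gamma_{x,e}(re^{i\theta})=x+r\exp(\theta J(x))e+O(r^2).$$
So for $r\le r_0$, the maps $re\mapsto\gamma_{x,e}(re^{i\theta})$ are bi-Lipschitz onto neighborhoods of $x$, uniformly in $x$ and $\theta$.

Let $f(r)$ be the mean of $u(\gamma_{x,e}(re^{i\theta}))$ over $(e,\theta)$. It is non-positive, increasing, and convex in $\log r$. By monotonicity and a change of variables, $f(r_0/2)\ge-C\|u\|_{L^1}$. Convexity gives $f(r)\ge C\log r$ for small $r$. The same change of variables then gives the Lemma.

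**Proof of Lemma A2.** Take a smooth relatively compact domain $\Omega\supset D_0\cup F$. Let $g>0$ be its Green function with pole inside $D_0$. Solve $\Delta\varphi_1=1$ in $\Omega$, with zero boundary values. For large $C$ we have $\varphi_1+Cg\ge1$ on $F$. Compose this function with a smooth convex function that vanishes on $(-\infty,1/3]$ and has slope $1$ on $[2/3,\infty)$. Then smooth the result near the pole and extend it by zero.
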